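\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\lt}[3]{#1\mathbin{\upharpoonright}#2\mathbin{:=}#3}
\newcommand{\cps}[1]{\llbracket #1\rrbracket}
\newcommand{\dl}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\tk}{\checkmark}
\newcommand{\ov}{\overline}
\newcommand{\bu}{{\bullet}}
\newcommand{\CI}{\mathrm{CCV}_{\mathrm I}}
\newcommand{\CII}{\mathrm{CCV}_{\mathrm{II}}}
\newcommand{\CD}{\mathrm{CCV}_{\mathrm d}}
\newcommand{\thaw}{\mathsf{th}}
\newcommand{\frz}{\mathsf{fr}}

\begin{document}

\title[Strong termination, exchange, and delimited control]
{Strong Termination of Complete Call-by-Value Calculi:
the Exchange Axiom and Delimited Control}
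\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasegawa characterized the strongly normalizing terms of the CCV (complete
call-by-value) $\lambda\mu$-calculus by the continuation-passing style (CPS)
translation and by types. He asked whether this survives when the exchange of
$\mu$ and let is an equality, and whether it extends to delimited control.
We answer both questions. With the unrestricted equality, a simply typed term
has an infinite reduction sequence. If the equality is imposed exactly when the
$\mu$-variable occurs in its scope, the characterizations hold, and they hold
in a complete calculus with delimited control operators.
\end{abstract}

\maketitle

\section*{Introduction}

The CCV $\lambda\mu$-calculus \cite{H1} is a call-by-value calculus of control
that is complete for the CPS semantics. Its terms are taken modulo equality
axioms. One of them exchanges $\mu$ and let:
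\[
\lt{(\mu k.\,J)}xM\ =\ \mu k.\,(\lt JxM)\qquad(k\notin M).\tag{$*$}
\]
Here $\lt JxM$ means ${\sf let}\ x=M\ {\sf in}\ J$. The main theorems of
\cite{H2} say that a term is strongly normalizable if and only if its CPS
translation is, and if and only if it has a union-intersection type. They are
proved after weakening $(*)$ to a reduction from left to right. Two problems
are left open in \cite[Rem.~1.1 and \S3]{H2}: the case where $(*)$ remains an
equality, and the extension to delimited control operators.

Call an instance of $(*)$ \emph{vacuous} if $k$ does not occur in $J$.
We first show that the answer to the first problem is negative.
\begin{enumerate}
\item[(1)] If all instances of $(*)$ are equalities, there is a closed simply
typed term that is not strongly normalizable, although its CPS translation is.
\end{enumerate}
Only vacuous instances take part in the counterexample. We therefore make
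\emph{all the other} instances equalities, and keep the vacuous ones as
reductions. We also add control delimiters, strong enough to define
${\sf shift}_0$ and ${\sf reset}_0$. The resulting calculus is complete for the
CPS semantics, and its terms satisfy the following.
\begin{enumerate}
\item[(2)] $M$ is strongly normalizable if and only if its CPS translation
$\cps M$ is.
\item[(3)] $M$ is strongly normalizable if and only if $M$ is typeable.
\item[(4)] The weight of a type derivation bounds the number of
non-structural steps in every reduction sequence from $M$. The structural steps
alone stop in fewer than $2^n$ steps on any term of size $n$.
\end{enumerate}
Statement (1) is Thm.~\ref{thm:loop}. Statements (2)--(4) are
Thm.~\ref{thm:main} and Cor.~\ref{cor:struct}. Already for terms without
delimiters, they strengthen the theorems of \cite{H2}, since more terms are
identified and so more reduction sequences are possible.

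The dividing line has a simple explanation. The CPS translation turns $(*)$
into one $\beta$-step, and this step erases its argument precisely in the
vacuous case. We measure lambda terms by a norm that never increases under
reduction and is invariant under non-erasing steps. Equalities can then be read
in either direction, and the standard CPS translation suffices.

\section{Preliminaries}

\subsection{CCV $\lambda\mu$-calculus with delimiters}

There are ordinary variables $x,y,z,v$ and continuation variables $h,j,k,l$.
Terms and jumps are given by
\begin{align*}
M&::= x\mid \lambda x.\,M\mid MM\mid \lt MxM\mid \mu k.\,J\mid \dl J\\
J&::= [k]M\mid \lt JxM\mid \up M.
\end{align*}
An \emph{expression} $X,Y,Z$ is a term or a jump. In $\lt XxM$ the variable $x$
is bound in $X$. We write $x\in X$ if $x$ is free in $X$, and we rename bound
variables whenever necessary. \emph{Values} $V,W$ are variables and lambda
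abstractions. The \emph{size} of an expression is the number of nodes of its
syntax tree.

The constructs $\dl J$ and $\up M$ are not in \cite{H1,H2}. The first delimits
the jump $J$. The second removes the nearest delimiter and continues with $M$.
Expressions containing neither are called \emph{plain}.

Let $\equiv$ be the congruence generated by three equality axioms:
\[
\begin{array}{lrcll}
(E_1)& \lt Xx{(\lt MyN)}&\equiv&\lt{(\lt XxM)}yN&(y\notin X)\\
(E_2)& [k](\lt LxM)&\equiv&\lt{([k]L)}xM\\
(E_3)& \lt{(\mu k.\,J)}xM&\equiv&\mu k.\,(\lt JxM)&(k\notin M,\ k\in J).
\end{array}
\]
The reduction rules are as follows. In the first two, $N$ is a non-value and
$z$ is fresh.
\[
\begin{array}{lrcll}
({\it ad}_1)&NM&\to&\lt{zM}zN\\
({\it ad}_2)&VN&\to&\lt{Vz}zN\\
(\beta_\lambda)&(\lambda x.\,M)V&\to&\lt MxV\\
(\beta_{\it let})&\lt XxV&\to&X\{V/x\}\\
(\beta_\uparrow)&\dl{\up M}&\to&M\\
(\eta_\lambda)&\lambda x.\,Vx&\to&V&(x\notin V)\\
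(\eta_{\it let})&\lt xxM&\to&M\\
(\eta_\uparrow)&\up\dl J&\to&J\\[1ex]
(\beta_\mu)&\lt Lx{\mu k.\,J}&\to&
 \mu k.\,J\{[k]\square\mapsto[k](\lt Lx\square)\}&(k\notin L)\\
(\beta'_\mu)&\lt{J_0}x{\mu k.\,J}&\to&J\{[k]\square\mapsto\lt{J_0}x\square\}\\
(\beta_{\it jmp})&[l]\mu k.\,J&\to&J\{l/k\}\\
(\eta_\mu)&\mu k.\,[k]M&\to&M&(k\notin M)\\
({\it exch})&\lt{(\mu k.\,J)}xM&\to&\mu k.\,(\lt JxM)&(k\notin M,\ k\notin J)
\end{array}
\]
The substitution $\{[k]\square\mapsto\cdots\}$ acts on every original subjump
$[k]N$ with $k$ free, innermost first. The last five rules are called
\emph{structural}. The rules apply in arbitrary contexts and modulo $\equiv$.
We call this calculus $\CD$.

We compare it with three other systems.
\begin{itemize}
\item $\CII$ is the calculus of \cite{H2}. Its expressions are plain. It has
neither $E_3$ nor $\beta'_\mu$, it has $E_1$ and $\beta_{\it let}$ only for
terms $X$, and its rule {\it exch} has no condition $k\notin J$.
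\item $\CI$ is the calculus of \cite{H1}. It is $\CII$ with {\it exch} replaced
by the equality $(*)$.
\item \emph{Core reduction} is the part of $\CD$ that uses only the
{\it ad}-rules and the $\beta$-rules, modulo the congruence $\equiv_0$
generated by $E_1$ and $E_2$.
\end{itemize}

\begin{lem}\label{lem:compare}
If a plain term is strongly normalizable in $\CD$, it is so in $\CII$. If it is
strongly normalizable in $\CII$, it is so for core reduction.
\end{lem}

\begin{proof}
A step of $\CII$ is a step of $\CD$, unless it is an exchange with $k\in J$, in
which case it is an equality. So it suffices to see that $\CII$ has no infinite
sequence of exchanges. An exchange preserves the size and increases the number
of pairs formed by a $\mu$ and a let in its scope, while $E_1$ and $E_2$
preserve both numbers.

For the second assertion, $E_2$ brings every plain jump to the form $[l]L$.
Hence $E_1$ and $\beta_{\it let}$ for jumps are derivable in $\CII$, and
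$\beta'_\mu$ is $\beta_\mu$ followed by $\beta_{\it jmp}$.
\end{proof}

The CPS translation takes values in the untyped lambda calculus, where the two
kinds of variables are not distinguished. It is the standard one, with both new
constructs translated by the identity:
\[
\begin{array}{rcl@{\qquad}rcl}
\cps V&=&\lambda k.\,kV^* & \cps{[k]M}&=&\cps Mk\\
\cps{MN}&=&\lambda k.\,\cps M(\lambda x.\,\cps N(\lambda y.\,xyk))&
 \cps{\lt JxM}&=&\cps M(\lambda x.\,\cps J)\\
\cps{\lt LxM}&=&\lambda k.\,\cps M(\lambda x.\,\cps Lk)&\cps{\up M}&=&\cps M\\
\cps{\mu k.\,J}&=&\lambda k.\,\cps J& x^*&=&x\\
\cps{\dl J}&=&\cps J&(\lambda x.\,M)^*&=&\lambda x.\,\cps M.
\end{array}
\]

\begin{rema}
Put ${\sf reset}_0\,M=\dl{\lt{(\up x)}xM}$ and
${\sf shift}_0\,f.\,M=\mu k.\,\up(\lt Mf{\lambda x.\,\dl{[k]x}})$.
Up to $\beta\eta$-equality, their translations are
$\cps M(\lambda xk.\,kx)$ and $\lambda f.\,\cps M$, the usual semantics of these
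operators. Equivalent equational presentations of delimited control are known:
see Materzok \cite{Mat}, Downen and Ariola \cite{DA}, and Pyzik \cite{Pyz}.
Appendix~\ref{app:complete} adapts Pyzik's argument to show that $\CD$ is
complete. Our termination proofs do not use this fact.
\end{rema}

\subsection{Intersection type discipline}

Types are $\rho,\sigma::=\alpha\mid S\to\sigma$, where $\alpha$ is atomic and
$S,T,U$ range over nonempty finite intersections of types, regarded as sets.
An environment $\Gamma$ assigns intersections to finitely many variables.
A judgment with an intersection on the right abbreviates the judgments for all
its members. The rules for lambda terms are
\[
\frac{\sigma\in\Gamma(x)}{\Gamma\vdash x:\sigma}\qquad
\frac{\Gamma,x:S\vdash P:\sigma}{\Gamma\vdash\lambda x.\,P:S\to\sigma}\qquad
\frac{\Gamma\vdash P:S\to\sigma\quad\Gamma\vdash Q:S}{\Gamma\vdash PQ:\sigma}.
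\]
We use the classical theorem that a lambda term is typeable in this system if
and only if it is strongly $\beta$-normalizable \cite{Pot,Bak}.

For $\CD$ we have judgments for expressions and an auxiliary judgment
$\vdash_v$ for values. We leave the common environment $\Gamma$ implicit.
Indices range over nonempty finite sets. We write $U\rhd(S,T,\rho)$ if $U$
contains a type $S'\to T'\to\rho$ with $S'\subseteq S$ and $T'\subseteq T$.
\begin{gather*}
\frac{\sigma\in\Gamma(x)}{\vdash_v x:\sigma}\qquad
\frac{x:S\vdash M:\sigma}{\vdash_v\lambda x.\,M:S\to\sigma}\qquad
\frac{\vdash_v V:S\quad(S\to\rho)\in T}{\vdash V:T\to\rho}\\[1ex]
\frac{\vdash M:(\bigcap_i(U_i\to\rho_i))\to\rho\quad
 [\,\vdash N:(\bigcap_j(S_{ij}\to\rho_{ij}))\to\rho_i\,]_i\quad
 [\,U_i\rhd(S_{ij},T,\rho_{ij})\,]_{ij}}{\vdash MN:T\to\rho}\\[1ex]
\frac{[\,x:S_i\vdash L:T_i\to\rho_i\quad T_i\subseteq T\,]_i\quad
 \vdash M:(\bigcap_i(S_i\to\rho_i))\to\rho}{\vdash\lt LxM:T\to\rho}\\[1ex]
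\frac{[\,x:S_i\vdash J:\rho_i\,]_i\quad
 \vdash M:(\bigcap_i(S_i\to\rho_i))\to\rho}{\vdash\lt JxM:\rho}\\[1ex]
\frac{k:T\vdash J:\rho}{\vdash\mu k.\,J:T\to\rho}\qquad
\frac{\vdash M:T\to\rho\quad T\subseteq\Gamma(k)}{\vdash[k]M:\rho}\qquad
\frac{\vdash J:\sigma}{\vdash\dl J:\sigma}\qquad
\frac{\vdash M:\sigma}{\vdash\up M:\sigma}
\end{gather*}
The type $(\bigcap_i(S_i\to\rho_i))\to\rho$ is the union of the $S_i$, annotated
with answer types. If every answer type is one fixed atom, it becomes
$\neg\bigcap_i\neg S_i$, which is how \cite{H2} translates $\bigcup_iS_i$.

\begin{lem}\label{lem:types}
$\Gamma\vdash X:\sigma$ holds if and only if $\Gamma\vdash\cps X:\sigma$.
Likewise, $\Gamma\vdash_vV:\sigma$ holds if and only if
$\Gamma\vdash V^*:\sigma$.
\end{lem}

\begin{proof}
Simultaneous induction on $X$ and $V$. The rules for lambda terms are
syntax-directed, and inverting them on a clause of the translation gives the
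premises of the corresponding rule above. For example, $\cps{MN}$ has the type
$T\to\rho$ exactly when $\cps M$ has a type $(\bigcap_i(U_i\to\rho_i))\to\rho$,
the term $\cps N$ has a type $(\bigcap_j(S_{ij}\to\rho_{ij}))\to\rho_i$ for each
$i$, and $x:U_i,\,y:S_{ij},\,k:T\vdash xyk:\rho_{ij}$ for all $i,j$. The last
judgment is equivalent to $U_i\rhd(S_{ij},T,\rho_{ij})$.
\end{proof}

\subsection{A norm on the target calculus}

We extend lambda terms by a unary constructor $\tk P$, called a \emph{tick},
and write $\tk^nP$ for its iteration. A step $(\lambda x.\,P)Q\to P\{Q/x\}$ is
\emph{non-erasing} if $x\in P$. In the next definition, steps may be taken at
any position.

\begin{defi}
We write $P\approx Q$ if $P$ and $Q$ are connected by non-erasing
$\beta$-steps, used in either direction. We write $P\succeq Q$ if $Q$ is reached
from $P$ by a finite sequence of $\approx$-conversions, $\beta$-steps,
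$\eta$-steps, and deletions of a tick. We write $P\succ Q$ if some such sequence
contains a deletion.
\end{defi}

\begin{prop}\label{prop:norm}
There is a map $P\mapsto\|P\|\in\mathbb N\cup\{\infty\}$ with the following
properties.
\begin{enumerate}
\item[(1)] $P\succeq Q$ implies $\|P\|\geq\|Q\|$, and $P\succ Q$ implies
$\|P\|\geq\|Q\|+1$.
\item[(2)] Let $P_0$ be $P$ with all ticks deleted. Then $\|P\|$ is finite if
and only if $P_0$ is strongly $\beta$-normalizable, if and only if $P_0$ is
strongly $\beta\eta$-normalizable.
\end{enumerate}
\end{prop}

The norm is the least weight of a non-idempotent type derivation. The proof is
in Appendix~\ref{app:norm}. In particular, strong normalizability of lambda
terms is invariant under $\approx$. We also use two elementary facts.
\begin{enumerate}
\item[(S1)] If $P,P_1,\dots,P_n$ are strongly normalizable, so are
$\lambda x.\,P$, $Px$, and $xP_1\cdots P_n$.
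\item[(S2)] If $Q$ and $P\{Q/x\}R_1\cdots R_n$ are strongly normalizable, so is
$(\lambda x.\,P)QR_1\cdots R_n$.
\end{enumerate}

\section{Strong Normalization}

\subsection{Failure under the unrestricted exchange axiom}

In this subsection we work in $\CI$. Write $M;L$ for $\lt LxM$ with
$x\notin L$. By $E_1$ this operation is associative. Write $\mathcal A_jM$ for
$\mu l.\,[j]M$, where $l\neq j$ and $l\notin M$. Axiom $E_2$ and a vacuous
instance of $(*)$ give
\begin{equation}\label{eq:abort}
\mathcal A_j(M;L)\ =\ \mu l.\,(\lt{([j]L)}xM)\ =\ M;\mathcal A_jL.
\end{equation}
Fix a variable $z$, and for an arbitrary term $D$ put
\[
G=\mu j.\,[j]\mathcal A_jz,\qquad H(D)=G;D;G;z.
\]

\begin{thm}\label{thm:loop}
The closed term $\lambda z.\,H(z)$ is simply typed, and its CPS translation is
strongly normalizable. In $\CI$ it has an infinite reduction sequence made of
$\beta_\mu$-steps.
\end{thm}

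\begin{proof}
Give all variables, ordinary and continuation, one atomic type $\alpha$. Then
every subterm of $H(z)$ has the type $\alpha$ by the rules of \cite{H2}, with no
use of union or intersection. The translation of each such subterm has the
simple type $(\alpha\to o)\to o$. Thus $\cps{\lambda z.\,H(z)}$ is simply typed
and strongly normalizable. The same is true of the colon translation used in
\cite{H2}.

Now let $D$ be any term, choose $j\notin D$, and put $C=D;G;z$. The body of $G$
contains two jumpers $[j]$, one inside the other. Hence
\[
H(D)\ =\ G;C\ \to_{\beta_\mu}\ \mu j.\,[j]\bigl(\mathcal A_j(z;C)\,;\,C\bigr).
\]
By \eqref{eq:abort} and associativity,
\[
\mathcal A_j(z;C)\,;\,C\ =\ z;D;G;\mathcal A_jz;D;G;z\ =\ (z;D)\,;\,H(\mathcal A_jz;D).
\]
So every term $H(D)$ reduces in one step to a term that contains some $H(D')$.
Since reduction is closed under contexts, this can be repeated forever.
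\end{proof}

\begin{rema}
The step produces two copies of $C$, separated by an abort. Equation
\eqref{eq:abort} moves the $G$ of the first copy out of the abort, where it can
capture the second copy, and the second copy contains another $G$. Hasegawa
observed that $(*)$ invalidates his termination proof for
$\beta_\mu\beta_{\it jmp}\eta_\mu$-reduction \cite[Rem.~2.12]{H2}. The theorem
shows that the termination statement itself fails in $\CI$, together with both
characterizations.
\end{rema}

\subsection{Termination of structural reduction sequences}

We return to $\CD$. A \emph{form} is a polynomial of degree at most one, with
coefficients in $\mathbb N$, in the continuation variables and one more
indeterminate $\bu$. We write $f>g$ if $f\neq g$ and $f-g$ has no negative
coefficient. If $f=a\bu+b$, where $b$ is a form without $\bu$, we put
$f[g]=ag+b$. This operation is associative. Finally, $A^+$ denotes
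$\max(A,1)$.

\begin{defi}
The form $|X|$ of an expression is defined by
\[
\begin{array}{rcl@{\qquad}rcl}
|x|&=&\bu+1&|\lt XxM|&=&|M|\bigl[2|X|\bigr]\\
|\lambda x.\,M|&=&\bu+|M|[1]&|[k]M|&=&|M|[2k]\\
|MN|&=&\bu+|M|[1]+|N|[1]&|\up M|&=&|M|[1]\\
|\dl J|&=&\bu+|J|&|\mu k.\,J|&=&A^+\bu+B,
\end{array}
\]
where $|J|=Ak+B$ and $B$ does not contain $k$.
\end{defi}

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item[(1)] The constant term of $|X|$ is positive. The coefficient of $\bu$ is
positive for terms and zero for jumps. The coefficient of $k$ is even, and it is
nonzero if and only if $k\in X$.
\item[(2)] If $X$ and $Y$ are both terms or both jumps and $|X|>|Y|$, then
$|C[X]|>|C[Y]|$ for every context $C$.
\item[(3)] The form of $J\{[k]\square\mapsto\lt{J_0}x\square\}$ is obtained from
$|J|$ by substituting $|J_0|$ for $k$. The form of $J\{l/k\}$ is obtained by
substituting $l$ for $k$.
\end{enumerate}
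\end{lem}

\begin{proof}
(1) is an induction on $X$. For (2), note that $f[g]$ is strictly monotone in
$f$ if $g\neq0$, and in $g$ if $\bu$ occurs in $f$. Moreover, $A\mapsto A^+$ is
strictly monotone on even numbers. By (1), every clause is therefore strictly
monotone in each subexpression.

For (3), use induction on expressions. At a subjump $[k]N$, the argument $2k$ is
replaced by $2|J_0|$. At a binder $\mu h$, we may assume $h\neq k$ and
$h\notin J_0$, so the substitution does not change the coefficient of $h$. The
other clauses commute with the substitution, because $|J_0|$ does not contain
$\bu$. The case of $J\{l/k\}$ is the same.
\end{proof}

\begin{prop}\label{prop:struct}
If $X\equiv Y$, then $|X|=|Y|$. If $X\to Y$ by a structural rule, then
$|X|>|Y|$.
\end{prop}

\begin{proof}
By compositionality and Lem.~\ref{lem:forms}(2), we need only examine the axioms
and the rules at the root. Invariance under $E_1$ and $E_2$ is the associativity
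of $f[g]$. For the rest, write
\[
|J|=Ak+B,\qquad |M|=a\bu+b,\qquad |L|=c\bu+d,
\]
where $k\notin M,L$. The two sides of $(*)$ have the forms
\[
2aA^+\bu+2aB+b\qquad\text{and}\qquad(2aA)^+\bu+2aB+b.
\]
If $k\in J$, then $A>0$ and they are equal. If $k\notin J$, then $A=0$ and the
coefficient of $\bu$ falls from $2a$ to $1$. This settles $E_3$ and {\it exch}.

By $E_2$, the substitution in $\beta_\mu$ is that of Lem.~\ref{lem:forms}(3)
with $J_0=[k]L$, whose form is $2ck+d$. The remaining rules thus give
\[
\begin{array}{lrcl}
(\beta_\mu)&2cA^+\bu+2A^+d+B&>&(2cA)^+\bu+Ad+B\\
(\beta'_\mu)&2A^+|J_0|+B&>&A|J_0|+B\\
(\beta_{\it jmp})&2A^+l+B&>&Al+B\\
(\eta_\mu)&2a\bu+b&>&a\bu+b.
\end{array}
\]
The inequalities hold since $2A^+>A$, since $a,c\geq1$, and since $d$ and
$|J_0|$ are nonzero.
\end{proof}

\begin{cor}\label{cor:struct}
A sequence of structural reductions from an expression of size $n$ has fewer
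than $2^n$ steps.
\end{cor}

\begin{proof}
Let $s(f)$ be the sum of the coefficients of $f$. We have
$s(f[g])\leq s(f)s(g)$ for $g\neq0$, so induction gives $s(|X|)\leq2^n$. This
positive integer decreases at every step.
\end{proof}

The corresponding result of \cite[\S2.1]{H2}, which has no axiom $E_3$, is
proved by induction up to $\omega^\omega$.

\subsection{Characterization of strong normalizability}

To count the non-structural steps, we insert ticks into the CPS translation.

\begin{defi}
Put $e(M)=0$ if $M$ is a value and $e(M)=2$ otherwise. Define
\begin{align*}
\ov{MN}&=\lambda k.\,\ov M\bigl(\lambda x.\,\tk^{e(M)}
 (\ov N(\lambda y.\,\tk^{2+e(N)}(xyk)))\bigr),\\
\ov{\lt LxM}&=\lambda k.\,\ov M(\lambda x.\,\tk(\ov Lk)),\qquad
\ov{\lt JxM}=\ov M(\lambda x.\,\tk\ov J),\\
\ov V&=\lambda k.\,kV^\circ,\qquad x^\circ=x,\qquad
 (\lambda x.\,M)^\circ=\lambda x.\,\ov M,\\
\ov{\mu k.\,J}&=\lambda k.\,\ov J,\qquad\ov{[k]M}=\ov Mk,\qquad
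\ov{\dl J}=\tk\ov J,\qquad\ov{\up M}=\ov M.
\end{align*}
\end{defi}

Deleting all ticks from $\ov X$ gives $\cps X$. The following conversions use
only non-erasing steps:
\begin{equation}\label{eq:basic}
\begin{aligned}
\ov VK&\approx KV^\circ,&
\ov{VN}&\approx\lambda k.\,\ov N(\lambda y.\,\tk^{2+e(N)}(V^\circ yk)),\\
\ov{\lt LxM}\,K&\approx\ov M(\lambda x.\,\tk(\ov LK)),\quad&
\ov{VW}&\approx\lambda k.\,\tk^2(V^\circ W^\circ k).
\end{aligned}
\end{equation}
Substitutions do not change whether a subterm is a value. Hence induction on
expressions gives
\begin{equation}\label{eq:subst}
\begin{aligned}
\ov{X\{V/x\}}&=\ov X\{V^\circ/x\},\qquad\ov{J\{l/k\}}=\ov J\{l/k\},\\
\ov{J\{[k]\square\mapsto\lt{J_0}x\square\}}&=
 \ov J\{(\lambda x.\,\tk\ov{J_0})/k\},\\
\ov{J\{[k]\square\mapsto[k](\lt Lx\square)\}}&\approx
 \ov J\{(\lambda x.\,\tk(\ov Lk))/k\}.
\end{aligned}
\end{equation}
The versions of \eqref{eq:basic} and \eqref{eq:subst} without ticks hold for
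$\cps{-}$.

\begin{lem}\label{lem:sim}
\begin{enumerate}
\item[(1)] If $X\equiv Y$, then $\ov X\approx\ov Y$, and so
$\cps X\approx\cps Y$.
\item[(2)] If $X\to Y$ by a structural rule, then $\ov X\succeq\ov Y$.
\item[(3)] If $X\to Y$ by any other rule, then $\ov X\succ\ov Y$. For
${\it ad}_1$, ${\it ad}_2$, and $\beta_\uparrow$, we also have
$\cps X\approx\cps Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The translation of an expression depends on a subterm $M$ only through $\ov M$
and $e(M)$, and on a subjump $J$ only through $\ov J$. Equalities preserve
$e(M)$. Reductions do not increase it, because a value reduces only to values,
and a decrease of $e(M)$ merely deletes ticks. It is thus enough to consider
axioms and rules at the root.

(1) If $X$ is a term, both sides of $E_1$ convert to
\[
\lambda k.\,\ov N\bigl(\lambda y.\,\tk(\ov M(\lambda x.\,\tk(\ov Xk)))\bigr).
\]
If $X$ is a jump, omit $\lambda k$ and $k$. Both sides of $E_2$ convert to
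$\ov M(\lambda x.\,\tk(\ov Lk))$. The two sides of $(*)$ are related by one
$\beta$-step:
\[
\lambda h.\,\ov M\bigl(\lambda x.\,\tk((\lambda k.\,\ov J)h)\bigr)\ \to\
\lambda k.\,\ov M(\lambda x.\,\tk\ov J).
\]
This step is non-erasing if $k\in J$, which proves the case of $E_3$.

(2) The step just displayed also covers {\it exch}. For $\beta_\mu$, we have
\[
\ov{\lt Lx{\mu k.\,J}}=
\lambda h.\,(\lambda k.\,\ov J)(\lambda x.\,\tk(\ov Lh))\ \to\
\lambda k.\,\ov J\{(\lambda x.\,\tk(\ov Lk))/k\},
\]
and we conclude by \eqref{eq:subst}. By the same formulas, $\beta'_\mu$ and
$\beta_{\it jmp}$ translate to one $\beta$-step each. Rule $\eta_\mu$ translates
to one $\eta$-step.

(3) For ${\it ad}_1$, formulas \eqref{eq:basic} give
\[
\ov{NM}\approx\lambda k.\,\ov N(\lambda z.\,\tk^2(\ov{zM}\,k)),\qquad
\ov{\lt{zM}zN}=\lambda k.\,\ov N(\lambda z.\,\tk(\ov{zM}\,k)).
\]
For ${\it ad}_2$, they give
\[
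\ov{VN}\approx\lambda k.\,\ov N(\lambda z.\,\tk^4(V^\circ zk)),\qquad
\ov{\lt{Vz}zN}\approx\lambda k.\,\ov N(\lambda z.\,\tk^3(V^\circ zk)).
\]
In both cases the difference is one tick. Rules $\beta_\uparrow$ and
$\eta_\uparrow$ also just delete one tick. This proves the last assertion of
(3) as well.

For $\beta_\lambda$, we delete a tick, perform a non-erasing expansion, and
contract the inner redex:
\begin{align*}
\ov{(\lambda x.\,M)V}
&\approx\lambda k.\,\tk^2((\lambda x.\,\ov M)V^\circ k)
 \succ\lambda k.\,\tk((\lambda x.\,\ov M)V^\circ k)\\
&\approx\lambda k.\,\bigl(\lambda y.\,\tk((\lambda x.\,\ov M)yk)\bigr)V^\circ
 \succeq\lambda k.\,(\lambda x.\,\tk(\ov Mk))V^\circ\approx\ov{\lt MxV}.
\end{align*}
For $\beta_{\it let}$ with a term $X$,
\[
\ov{\lt XxV}\approx\lambda k.\,(\lambda x.\,\tk(\ov Xk))V^\circ
\succ\lambda k.\,\ov{X\{V/x\}}\,k\succeq\ov{X\{V/x\}}.
\]
For a jump $X$, omit $\lambda k$ and $k$. Finally, $\eta_\lambda$ and
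$\eta_{\it let}$ follow from
\[
(\lambda x.\,Vx)^\circ\approx\lambda xk.\,\tk^2(V^\circ xk)\succ V^\circ,\qquad
\ov{\lt xxM}\approx\lambda k.\,\ov M(\lambda x.\,\tk(kx))\succ\ov M.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:reflect}
If $\cps X$ is strongly normalizable, so is $X$. Moreover, $\|\ov X\|$ is then
finite, and every reduction sequence from $X$ has at most $\|\ov X\|$
non-structural steps.
\end{prop}

\begin{proof}
The norm is finite by Prop.~\ref{prop:norm}(2). By Lem.~\ref{lem:sim} and
Prop.~\ref{prop:norm}(1), it never increases along the sequence, and it
decreases at each non-structural step. An infinite sequence would therefore end
with structural steps only, contrary to Cor.~\ref{cor:struct}.
\end{proof}

For the converse, a weaker hypothesis suffices.

\begin{prop}\label{prop:preserve}
If $X$ is strongly normalizable for core reduction, then $\cps X$ is strongly
normalizable.
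\end{prop}

\begin{proof}
Let $<$ be the least transitive relation such that $Y<X$ whenever $Y$ is a
one-step core reduct of $X$, or a proper subexpression of some $X'\equiv_0X$.
It is well-founded on the expressions that are strongly normalizable for core
reduction. Indeed, $\equiv_0$ preserves size, so an infinite descending chain
would contain infinitely many reductions, and these could be performed inside
its first member. We use induction on $<$.

If $X=\up M$, then $\cps X=\cps M$ and we are done. Otherwise, take a fresh
variable $h$. Let $\cps Y_h$ be $\cps Yh$ if $Y$ is a term, and $\cps Y$ if $Y$
is a jump. It suffices to show that $\cps X_h$ is strongly normalizable. By the
induction hypothesis and (S1), we know this of $\cps Y_h$ for every $Y<X$.

A \emph{frame} $F$ is one of $\square$, $[k]\square$, and $\lt Yx\square$. Let
$F^*$ be $h$, $k$, and $\lambda x.\,\cps Y_h$, respectively. Then
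$\cps{F[M]}_h\approx\cps MF^*$. Consider decompositions
\[
X\equiv_0D[F_1[M]],\qquad
D=F_n[\dl{\cdots F_3[\dl{F_2[\dl\square]}]\cdots}],
\]
where $n\geq1$, and $D=\square$ if $n=1$. Note that $n=1$ whenever $F_1[M]$ is a
term. For every $Z$ that fits in the hole of $D$, we have
\begin{equation}\label{eq:stack}
\cps{D[Z]}_h\approx\cps Z_hF_2^*\cdots F_n^*.
\end{equation}
In particular, $\cps X_h\approx\cps MF_1^*\cdots F_n^*$. Each $F_i^*$ is
strongly normalizable by the induction hypothesis. So is $V^*$ for every value
$V$ occurring in $M$, since $V^*$ is a variable or $\lambda x.\,\cps L$ with
$L<X$.

There is a decomposition with $n=1$. Among all decompositions, choose one with
$M$ of least size. Then $M$ is not a let, because
$F_1[\lt LyN]\equiv_0\lt{F_1[L]}yN$. Nor is $M$ of the form $\dl{F[N]}$. Five
cases remain.

(i) $M$ is $\dl{\up N}$, or an application with a non-value component. Then $X$
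has a core reduct with an $\approx$-equivalent translation, by
Lem.~\ref{lem:sim}(3).

(ii) $M=yV$, or else $M=V$ and $F_1$ is $\square$ or $[k]\square$. Then
$\cps X_h$ is $\approx$-equivalent to a variable applied to $V^*$ and some of
the $F_i^*$. Apply (S1).

(iii) $M=(\lambda x.\,L)V$. Then
$\cps X_h\approx(\lambda x.\,\cps L)V^*F_1^*\cdots F_n^*$. Contracting the head
redex gives a term $\approx$-equivalent to $\cps{X'}_h$, where
$X'=D[F_1[L\{V/x\}]]$. We have $X'<X$ by $\beta_\lambda$ and $\beta_{\it let}$.
Apply (S2).

(iv) $M=V$ and $F_1=\lt Yx\square$. Then
$\cps X_h\approx(\lambda x.\,\cps Y_h)V^*F_2^*\cdots F_n^*$. By
\eqref{eq:stack}, contracting the head redex gives a term $\approx$-equivalent
to $\cps{X'}_h$, where $X'=D[Y\{V/x\}]<X$. Apply (S2).

(v) $M=\mu k.\,J$. By (S2), it suffices to show that
\[
R=\cps J\{F_1^*/k\}F_2^*\cdots F_n^*
\]
is strongly normalizable. If $F_1=\square$, then $R=\cps J\{h/k\}$ and $J<X$.
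If $F_1$ is $[l]\square$ or $\lt{J_0}x\square$, contract $F_1[M]$ by
$\beta_{\it jmp}$ or $\beta'_\mu$. The result $X'<X$ satisfies
$\cps{X'}_h\approx R$ by \eqref{eq:subst} and \eqref{eq:stack}. Finally, let
$F_1=\lt Lx\square$ with $L$ a term. Then $n=1$, and $\beta_\mu$ gives
$\mu k.\,J'<X$. By \eqref{eq:subst}, we have
$\cps{\mu k.\,J'}_h\to\cps{J'}\{h/k\}\approx R$.
\end{proof}

\begin{thm}\label{thm:main}
For a term $M$ of $\CD$, the following are equivalent.
\begin{enumerate}
\item[(1)] $M$ is strongly normalizable.
\item[(2)] $M$ is strongly normalizable for core reduction.
\item[(3)] $\cps M$ is strongly normalizable.
\item[(4)] $M$ is typeable.
\end{enumerate}
If they hold, every reduction sequence from $M$ has at most
$\|\ov M\|<\infty$ non-structural steps.
\end{thm}

\begin{proof}
Core reductions are reductions, so (1) implies (2). Prop.~\ref{prop:preserve}
leads from (2) to (3). Prop.~\ref{prop:reflect} leads from (3) to (1) and gives
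the bound. The equivalence of (3) and (4) is Lem.~\ref{lem:types} combined with
the classical theorem on intersection types.
\end{proof}

\begin{cor}
A plain term is strongly normalizable in $\CD$ if and only if it is so in
$\CII$. Consequently, the union-intersection types and the colon translation of
\cite{H2} also characterize strong normalizability modulo $E_3$.
\end{cor}

\begin{proof}
The first assertion follows from Lem.~\ref{lem:compare} and the equivalence of
(1) and (2). By \cite[Thm.~2.30 and 2.31]{H2}, a term is strongly normalizable
in $\CII$ if and only if it is typeable in that discipline, if and only if its
colon translation is strongly normalizable. This gives the second assertion.
\end{proof}

\begin{rema}
Every infinite reduction sequence of $\CI$ from a typeable term uses vacuous
instances of $(*)$ from right to left infinitely often. To see this, note that
for $k\notin J$ the terms $(\lambda k.\,\cps J)h$ and $\cps J$ have the same
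types in every environment that declares $h$. So these uses preserve
typeability. All other steps preserve it by Lem.~\ref{lem:sim},
Prop.~\ref{prop:norm}, and Thm.~\ref{thm:main}. If there were a last such use,
the rest of the sequence would be an infinite reduction in $\CD$ from a
typeable term.
\end{rema}

\section{Conclusion}

We have settled the two problems stated at the end of \cite{H2}.
\begin{enumerate}
\item[(1)] The exchange of $\mu$ and let cannot be an unrestricted equality if
typeable terms are to terminate. It can be an equality whenever the bound
continuation variable occurs.
\item[(2)] With that equality, the CPS semantics and types characterize strong
normalizability in a complete calculus with delimited control.
\end{enumerate}
We have not characterized the strongly normalizable terms of $\CI$ itself. Nor
have we treated the two-level CPS semantics of ${\sf shift}$ and ${\sf reset}$,
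whose equational theory differs from the one considered here.

Earlier termination proofs by CPS deal with discarded continuations by changing
the translation, as in the garbage passing of Ikeda and Nakazawa \cite{IN} that
\cite{H2} adapts. Kameyama and Asai \cite{KA} use a refined translation to prove
strong normalization of a typed calculus with delimited control. Our norm comes
instead from non-idempotent intersection types, whose use for bounding
reductions of strongly normalizable terms we take from Bernadet and Lengrand
\cite{BL}. For the call-by-name $\lambda\mu$-calculus, strong normalizability is
characterized by van Bakel, Barbanera, and de'Liguoro \cite{BBL}, and
quantitatively by Kesner and Vial \cite{KV}. Intersection types for effect
handlers are studied in \cite{CDS}.

Thm.~\ref{thm:loop} has relatives in other calculi. Batty\'anyi and Nour
\cite{BN} discuss the failure of strong normalization for a symmetric
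$\lambda\mu$-calculus with simplification rules. Accattoli and Kesner \cite{AK}
meet a similar boundary for explicit substitutions, where certain permutations
are safe as equalities only if the bound variable occurs.

\appendix

\section{Construction of the norm}\label{app:norm}

We prove Prop.~\ref{prop:norm} by the usual method for non-idempotent types
\cite{BL}, with weight placed on ticks only.

In this appendix, types are $\sigma::=\alpha\mid S\to\sigma$, where $S$ is a
\emph{nonempty finite multiset} of types. The preorder $\leq$ is defined
inductively. We have $\alpha\leq\alpha$. We have $S\to\sigma\leq S'\to\sigma'$
if $S'\leq S$ and $\sigma\leq\sigma'$. For possibly empty multisets, we have
$[\sigma_1,\dots,\sigma_m]\leq[\tau_1,\dots,\tau_n]$ if there is an injection
$f$ from $\{1,\dots,n\}$ to $\{1,\dots,m\}$ with $\sigma_{f(i)}\leq\tau_i$ for
all $i$.

An environment maps variables to finite multisets, almost all empty. Sum and
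$\leq$ are taken pointwise. For $S=[\sigma_1,\dots,\sigma_n]$ with $n\geq0$, the
notation $\Delta\vdash^vQ:S$ stands for judgments
$\Delta_i\vdash^{v_i}Q:\sigma_i$ with $\Delta=\sum\Delta_i$ and $v=\sum v_i$.
The rules are
\begin{gather*}
\frac{\Gamma(x)\leq[\sigma]}{\Gamma\vdash^0x:\sigma}\qquad
\frac{\Gamma,x:S\vdash^wP:\sigma}{\Gamma\vdash^w\lambda x.\,P:S\to\sigma}\qquad
\frac{\Gamma\vdash^wP:\sigma}{\Gamma\vdash^{w+1}\tk P:\sigma}\\[1ex]
\frac{\Gamma\vdash^wP:S\to\sigma\qquad\Delta\vdash^vQ:S}
 {\Gamma+\Delta\vdash^{w+v}PQ:\sigma}.
\end{gather*}
Let $\|P\|$ be the least $w$ such that $\Gamma\vdash^wP:\sigma$ for some
$\Gamma$ and $\sigma$, or $\infty$ if there is none.

\begin{lem}\label{lem:mono}
Suppose $\Gamma\vdash^wP:\sigma$. If $\Gamma'\leq\Gamma$ and
$\sigma\leq\sigma'$, then $\Gamma'\vdash^wP:\sigma'$. If $x\notin P$, then
$\Gamma(x)$ may be replaced by the empty multiset.
\end{lem}

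\begin{proof}
Both are inductions on $P$. For the first, the case of a variable is
transitivity. For an abstraction, $S\to\tau\leq S'\to\tau'$ gives
$(\Gamma',x:S')\leq(\Gamma,x:S)$ and $\tau\leq\tau'$. For an application, if
$\Gamma'\leq\sum\Gamma_i$, we can split $\Gamma'=\sum\Gamma'_i$ with
$\Gamma'_i\leq\Gamma_i$. We then use $S\to\sigma\leq S\to\sigma'$ in the
function position. The other cases are immediate.
\end{proof}

\begin{lem}\label{lem:sub}
Let $x$ be fresh for $Q$, $\Gamma$, and $\Delta$. Here $S$ may be empty.
\begin{enumerate}
\item[(1)] If $\Gamma,x:S\vdash^wP:\sigma$ and $\Delta\vdash^vQ:S$, then
$\Gamma+\Delta\vdash^uP\{Q/x\}:\sigma$ for some $u\leq w+v$.
\item[(2)] If $\Gamma\vdash^uP\{Q/x\}:\sigma$, there are judgments
$\Gamma_1,x:S\vdash^wP:\sigma$ and $\Gamma_2\vdash^vQ:S$ with
$\Gamma=\Gamma_1+\Gamma_2$ and $u=w+v$, where $S$ is nonempty if $x\in P$.
\end{enumerate}
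\end{lem}

\begin{proof}
Both are inductions on $P$.

(1) If $P=x$, some member of $S$ is $\leq\sigma$. Apply Lem.~\ref{lem:mono} to
the corresponding judgment for $Q$. For another variable, take $u=0$. In an
application, $S$ is split among the premises, and we distribute the judgments
for $Q$ accordingly. Abstractions and ticks follow directly from the induction
hypothesis.

(2) Take $S=[\sigma]$ if $P=x$, and $S$ empty if $P$ is another variable. In an
application, add up the data obtained from the premises. The argument is the
subject of at least one premise, so $S$ is nonempty if $x\in P$. For
$P=\lambda y.\,P'$ with $y\notin Q$, use Lem.~\ref{lem:mono} to move the types
of $y$ from the environment of $Q$ to that of $P'$, and then abstract $y$.
Ticks are immediate.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:norm}]
(1) We show that each generating step from $P$ to $Q$ turns a judgment
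$\Gamma\vdash^wP:\sigma$ into $\Gamma\vdash^{w'}Q:\sigma$ with $w'\leq w$, and
with $w'<w$ if the step deletes a tick. These properties pass to contexts,
because the rules are syntax-directed and each immediate subterm is the subject
of at least one premise. So we consider steps at the root.

Deleting a tick lowers the weight by one. A $\beta$-step is
Lem.~\ref{lem:sub}(1), and a non-erasing expansion is Lem.~\ref{lem:sub}(2).
For $\eta$, suppose $\Gamma\vdash^w\lambda x.\,Px:S\to\sigma$ with $x\notin P$.
Then $(\Gamma,x:S)=\Gamma_0+\dots+\Gamma_n$, where
$\Gamma_0\vdash^wP:[\sigma_1,\dots,\sigma_n]\to\sigma$ and
$\Gamma_i(x)\leq[\sigma_i]$ for $i\geq1$. Hence
$S\leq[\sigma_1,\dots,\sigma_n]$, and Lem.~\ref{lem:mono} gives
$\Gamma\vdash^wP:S\to\sigma$.

(2) Ticks do not affect typeability, so we may assume that $P$ has none.
Suppose $P$ is strongly $\beta$-normalizable. We type it by induction on the
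length of its longest reduction, and then on its size.
\begin{itemize}
\item For $\lambda x.\,P'$, type $P'$, and give $x$ an additional type by
Lem.~\ref{lem:mono} if it has none.
\item For $xP_1\cdots P_n$, give each $P_i$ a type $\sigma_i$, and give the head
the type $[\sigma_1]\to\dots\to[\sigma_n]\to\alpha$.
\item For $(\lambda x.\,P')QR_1\cdots R_n$, both $Q$ and
$P'\{Q/x\}R_1\cdots R_n$ are typeable by the induction hypothesis. In a
derivation for the latter, apply Lem.~\ref{lem:sub}(2) to the judgment for the
head $P'\{Q/x\}$. If the resulting $S$ is empty, take any typing of $Q$, give
its type to $x$, and add its environment. In either case
$(\lambda x.\,P')Q$ receives the type of $P'\{Q/x\}$.
\end{itemize}

Next suppose $\|P\|<\infty$. Let $P^\dagger$ be $P$ with a tick inserted
immediately under every $\lambda$. It is typeable too. A $\beta$- or
$\eta$-step $P\to Q$ gives $P^\dagger\succ Q^\dagger$. By (1), every
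$\beta\eta$-reduction sequence from $P$ has at most $\|P^\dagger\|$ steps.
Finally, strong $\beta\eta$-normalizability implies strong
$\beta$-normalizability.
\end{proof}

\section{Completeness of the calculus with delimiters}\label{app:complete}

Let $\doteq$ be the equivalence relation generated by $\equiv$ and $\to$. The
operations of thawing and freezing below, and the idea of the inverse
translation, are due to Pyzik \cite{Pyz}.

\begin{prop}
For terms of $\CD$, we have $M\doteq N$ if and only if
$\cps M=_{\beta\eta}\cps N$.
\end{prop}

\begin{proof}
The only-if part is Lem.~\ref{lem:sim} with the ticks deleted. For the
converse, put
\[
\hat k=\lambda x.\,\dl{[k]x},\qquad
\thaw(V)=\mu k.\,\up(V\hat k),\qquad
\frz(M)=\lambda v.\,\dl{\lt{(\up(vx))}xM},
\]
with fresh bound variables. Note that $\up(\hat kV)\doteq[k]V$. The operations
$\thaw$ and $\frz$ are mutually inverse:
\begin{align*}
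\thaw(\frz(M))&\doteq\mu k.\,(\lt{(\up(\hat kx))}xM)
 \doteq\mu k.\,[k](\lt xxM)\doteq M,\\
\frz(\thaw(V))&\doteq\lambda v.\,\dl{\up(V(\lambda y.\,\dl{\up(vy)}))}
 \doteq\lambda v.\,Vv\doteq V.
\end{align*}
The first step of the second line uses $\beta'_\mu$ and $\beta_{\it let}$.

To each lambda term $P$, written with ordinary bound variables, we assign a
value $P^\natural$ and a term $P^\flat=\thaw(P^\natural)$:
\[
x^\natural=x,\qquad k^\natural=\hat k,\qquad
(\lambda x.\,P)^\natural=\lambda x.\,P^\flat,\qquad
(PQ)^\natural=\frz(P^\natural Q^\natural).
\]
Then $(P\{Q/x\})^\natural=P^\natural\{Q^\natural/x\}$. It follows that
\begin{align*}
((\lambda x.\,P)Q)^\natural&\doteq
 \frz(\thaw(P^\natural\{Q^\natural/x\}))\doteq(P\{Q/x\})^\natural,\\
(\lambda x.\,Px)^\natural&\doteq\lambda x.\,P^\natural x\doteq P^\natural
 \qquad(x\notin P).
\end{align*}
So $P=_{\beta\eta}Q$ implies $P^\flat\doteq Q^\flat$. It remains to show
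$\cps M^\flat\doteq M$.

We have $(PQ)^\flat\doteq P^\natural Q^\natural\doteq\frz(P^\flat)Q^\natural
\doteq\dl{\lt{(\up(Q^\natural x))}x{P^\flat}}$. Together with the definition of
$\thaw$, this yields
\[
(Pk)^\flat\doteq\dl{[k]P^\flat},\qquad
(P(\lambda x.\,R))^\flat\doteq\dl{\lt{(\up R^\flat)}x{P^\flat}},\qquad
(\lambda k.\,P)^\flat\doteq\mu k.\,\up P^\flat.
\]
We now prove $(V^*)^\natural\doteq V$, $\cps M^\flat\doteq M$, and
$\cps J^\flat\doteq\dl J$ by simultaneous induction. The first follows from the
definitions. For jumps, $\mu k.\,J$, and $\dl J$, the claims follow from the
three formulas above and rules $\beta_\uparrow$, $\eta_\uparrow$. In the other
cases, these formulas give
\begin{align*}
\cps V^\flat&\doteq\mu k.\,\up(\hat kV)\doteq V,\\
\cps{\lt LxM}^\flat&\doteq\mu k.\,(\lt{([k]L)}xM)\doteq\lt LxM,\\
\cps{MN}^\flat&\doteq\mu k.\,(\lt{(\lt{([k](xy))}yN)}xM)
 \doteq\lt{(\lt{xy}yN)}xM.
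\end{align*}
The last term converts to $\lt{xN}xM$ by $\beta_{\it let}$ or ${\it ad}_2$, and
then to $MN$ by $\beta_{\it let}$ or ${\it ad}_1$.
\end{proof}

\end{document}
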